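# The centre of two-parameter and multiparameter quantum groups, including roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Wang determined the centre of $U_{r,s}(\mathfrak g)$ when $r,s$ are indeterminates and $\mathfrak g$ has even rank. We determine it in every rank, in every characteristic, and for all $r,s$, excluding at most the orders $1,2,3,4,6$ of $r/s$. The result holds for multiparameter quantum groups of finite type with arbitrary Cartan lattice. We give an explicit basis of the centre and decompose it as a tensor product of a Frobenius part and a Harish-Chandra part. We deduce that it is normal and Cohen–Macaulay, and we compute its dimension and the PI degree of the quantum group.

## 1. Introduction

### 1.1 Previous results

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$.

* For indeterminates $r,s$ and even $n$, Hu and Wang [HW] determined the centres of $U_{r,s}(\mathfrak g)$ and of its weight-lattice form $\breve U_{r,s}(\mathfrak g)$, extending [BKL] and other special cases. For odd $n$ they obtained lower bounds.
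* As reported in [CHW, Proposition 1], Xia showed that the odd-rank bound is attained for $\breve U_{r,s}(\mathfrak g)$, using modified relations. For $U_{r,s}(\mathfrak g)$, [CHW] still records only an inclusion. Other generic families are treated in [CHW] and [FX].
* Batra and Yamane [BY] described by linear equations the Harish-Chandra image of the degree-zero centre of doubles of Nichols algebras of diagonal type. This applies to $U_{r,s}(\mathfrak g)$ when $r/s$ is not a root of unity. At roots of unity their algebra is a proper quotient, in which the root vectors are nilpotent.
* At roots of unity, the full centre is known for one parameter in characteristic zero. This is due to De Concini–Kac–Procesi [DKP] for odd order, Tanisaki [T2] for even order, and Losev–Tsymbaliuk–Vu [LTV] for the even part algebra. The last authors expect their theorem to hold in positive characteristic too.

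For several parameters at roots of unity, Frobenius subalgebras are studied in [GG] and [AAY], but I know of no determination of the full centre. This paper gives one.

### 1.2 The algebras

Let $\Phi^+$, $Q$, $P$, $P^+$, $W$, $\rho$, $w_0$, $\alpha_i$, $\varpi_i$ have their usual meanings, and put $M=|\Phi^+|$. Short roots have square length $2$. Write
$$d_\beta=(\beta,\beta)/2,\quad d_i=d_{\alpha_i},\quad c_{ij}=(\alpha_i,\alpha_j)/d_i,\quad \lambda_i=(\lambda,\alpha_i)/d_i,\quad \lambda^*=-w_0\lambda .$$

Let $\mathbb K$ be any field, $q\in\mathbb K^\times$ and $p=q^2$. Assuming that $p$ is a square is harmless, since centres commute with field extension. Let $N$ and $N_\beta$ be the multiplicative orders, possibly infinite, of $p$ and $p^{d_\beta}$, and put $N_i=N_{\alpha_i}$. Throughout we assume:

**(H)** $N_\beta\ge3$ for all roots $\beta$, and $N\ge5$ if $\mathfrak g$ is not simply laced.

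This excludes only $N\le2$ in types $A,D,E$, $N\le4$ in types $B,C,F$, and $N\in\{1,2,3,4,6\}$ in type $G_2$.

Let $\Gamma$ be an abelian group, with homomorphisms $\mu\mapsto\omega_\mu$ and $\mu\mapsto\omega'_\mu$ from $Q$ to $\Gamma$, and $\mu\mapsto\chi_\mu$ from $Q$ to $\operatorname{Hom}(\Gamma,\mathbb K^\times)$. A subscript $i$ on these symbols stands for $\alpha_i$. Put
$$\mathbf q(\mu,\nu)=\chi_\nu(\omega_\mu),\qquad t_\mu=\omega'_\mu\omega_\mu^{-1}.$$
We require that $\mu\mapsto t_\mu$ is injective and that
$$\chi_\nu(\omega'_\mu)=\mathbf q(\nu,\mu)^{-1},\qquad \mathbf q(\mu,\mu)=q^{(\mu,\mu)}.$$
It follows that $\mathbf q(\mu,\nu)\mathbf q(\nu,\mu)=p^{(\mu,\nu)}$ and $\chi_\nu(t_\mu)=p^{-(\mu,\nu)}$.

The algebra $U$ is generated by $\mathbb K\Gamma$ and elements $e_i,f_i$. It is $Q$-graded by $|e_i|=\alpha_i$, $|f_i|=-\alpha_i$ and $|g|=0$ for $g\in\Gamma$. Put $y_i=f_i{\omega'_i}^{-1}$ and
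$$(\operatorname{ad}_{\mathbf q}x)x'=[x,x']_{\mathbf q}=xx'-\mathbf q(|x|,|x'|)x'x .$$
The defining relations are
$$ge_ig^{-1}=\chi_i(g)e_i,\qquad gf_ig^{-1}=\chi_i(g)^{-1}f_i,\qquad e_if_j-f_je_i=\delta_{ij}\frac{\omega_i-\omega'_i}{q^{d_i}-q^{-d_i}},$$
$$(\operatorname{ad}_{\mathbf q}e_i)^{1-c_{ij}}e_j=0=(\operatorname{ad}_{\mathbf q}y_i)^{1-c_{ij}}y_j\qquad(i\ne j).$$
This family contains $U_{r,s}(\mathfrak g)$ and $\breve U_{r,s}(\mathfrak g)$ (see §8), the usual multiparameter quantum groups, and $U_q(\mathfrak g)$ with any lattice between $Q$ and $P$.

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_M}$ and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. For $a\in\mathbb Z^M$ put $|a|=\sum a_k\beta_k$. In §3 we construct root vectors $e_\beta,y_\beta$ and a PBW basis $y^age^b$ of $U$, where $a,b\in\mathbb N^M$ and $g\in\Gamma$. Let $\pi:U\to\mathbb K\Gamma$ be the projection onto the terms with $a=b=0$.

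Write $a\equiv a'$ if $N_{\beta_k}$ divides $a_k-a'_k$ for every $k$. For $N=\infty$ this means $a=a'$. Call $\lambda\in P$ *restricted* if $0\le\lambda_i<N_i$ for all $i$.

### 1.3 Results

Define
$$C=\{g\in\Gamma:\chi_\mu(g)=1\ \ \forall\mu\in Q\},\qquad Q_0=\{\mu\in Q:\chi_\mu=1\},$$
$$P^*=\{\lambda\in P:p^{(\lambda,\mu)}=1\ \ \forall\mu\in Q\},$$
$$X=\{(g,\lambda)\in\Gamma\times P:\chi_\mu(g)=p^{-(\lambda,\mu)}\ \ \forall\mu\in Q\},\qquad X^*=C\times P^*\subset X .$$
The Weyl group acts on $X$ and $X^*$ by $w(g,\lambda)=(gt_{w\lambda-\lambda},w\lambda)$. Write $[g,\lambda]$ for the basis elements of the group algebra $\mathbb K[X]$. Let $L(\lambda)$ be the simple module of highest weight $\lambda\in P^+$ for the generic one-parameter quantum group. By unitriangularity with respect to orbit sums, $\mathbb K[X]^W$ has the basis
$$\operatorname{ch}_{g,\lambda}=\sum_\tau\dim L(\lambda)_\tau\,[gt_{\tau-\lambda},\tau],\qquad (g,\lambda)\in X,\ \lambda\in P^+ .$$
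Finally, let
$$Z_{\rm Fr}=\operatorname{span}\{y^ahe^b:\ a\equiv b\equiv0,\ \ |b|-|a|\in Q_0,\ \ h\in C\}.$$

**Theorem 1.**

(a) $Z_{\rm Fr}$ is a central subalgebra of $U$. There is an injective algebra homomorphism $\zeta:\mathbb K[X]^W\to Z(U)$ such that $\pi\zeta$ is the restriction of $[g,\lambda]\mapsto q^{-(2\rho,\lambda)}g$. It is given explicitly by (1) and (9) below.

(b) The centre $Z(U)$ has the basis
$$y^ae^b\,\zeta(\operatorname{ch}_{g,\lambda}),$$
where $a,b\in\mathbb N^M$, $a\equiv b\equiv0$, $|b|-|a|\in Q_0$, $(g,\lambda)\in X$ and $\lambda$ is restricted.

(c) We have $Z_{\rm Fr}\cap\operatorname{im}\zeta=\zeta(\mathbb K[X^*]^W)$, and multiplication gives an isomorphism
$$Z_{\rm Fr}\otimes_{\mathbb K[X^*]^W}\mathbb K[X]^W\ \xrightarrow{\ \sim\ }\ Z(U).$$

(d) For the De Concini–Kac filtration, $\operatorname{gr}Z(U)=Z(\operatorname{gr}U)$.

For $N=\infty$ we have $Z_{\rm Fr}=\mathbb KC=\mathbb K[X^*]^W$, and $X$ embeds in $\Gamma$. Theorem 1 is then a Harish-Chandra isomorphism $Z(U)\cong\mathbb K[X]^W$, with no condition on the rank or on independence of the parameters.

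**Theorem 2.** Suppose that $\Gamma$ is free abelian of finite rank. Then $Z(U)$ is a finitely generated normal Cohen–Macaulay domain, of Krull dimension
$$\operatorname{rk}C+n\quad(N=\infty),\qquad\qquad \operatorname{rk}C+\operatorname{rk}Q_0+2M-n\quad(N<\infty).$$
If all $\chi_i$ have finite order, then $U$ is a finite $Z(U)$-module and
$$\operatorname{PIdeg}U=\bigl|\langle\chi_1^{N_1},\dots,\chi_n^{N_n}\rangle\bigr|\cdot\prod_{\beta\in\Phi^+}N_\beta .$$

**What is new.** The main new case is $N<\infty$. There the theorems allow arbitrary multiparameters, which need not be roots of unity, as well as arbitrary $\Gamma$ and arbitrary characteristic. In particular, they give the tensor product theorem for one-parameter quantum groups in positive characteristic. For $N=\infty$ and $\Gamma=Q\times Q$, Theorem 1 is a closed-form solution of the equations of [BY]. It shows that the odd-rank inclusion for $U_{r,s}(\mathfrak g)$ in [HW] and [CHW] is always strict (Corollary 9).

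**Method.** We find all central monomials of $\operatorname{gr}U$ and show that each is the leading term of a central element of $U$. The filtration and the analysis of its exponent lattice go back to [DK] and [DP]. Centres have been compared with centres of associated graded algebras in other settings, for example in [LY] and [SZ]. Twisting by a bicharacter comes from [AST] and [HP]. We do not use the root-of-unity centre theorems of [DKP], [T2] or [LTV].

## 2. Standard one-parameter facts

Let $\mathbf V$ be the quantum group over $\mathbb Q(v)$ with generators $E_i,F_i,K_\lambda$ ($\lambda\in P$) and braid automorphisms $T_i$, in the conventions of [J]. Put
$$E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k},\qquad E^a=E_{\beta_M}^{a_M}\cdots E_{\beta_1}^{a_1},$$
and let $E^{(a)}$ be the corresponding product of divided powers. Define $F_\beta$, $F^a$, $F^{(a)}$ likewise. Write $[x,x']_v=xx'-v^{(|x|,|x'|)}x'x$, and let $[m]_i$ be the quantum integer in $v^{d_i}$.

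Let $\mathcal A$ be the localization of $\mathbb Z[v^{\pm1}]$ at the kernel of the map $v\mapsto q$ to $\mathbb K$. The elements $v^{d_i}-v^{-d_i}$ are units of $\mathcal A$, and so is $[m]_i$ whenever $N_i\nmid m$. Let $V_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the $E_i,F_i,K_\lambda$, and put $V=V_{\mathcal A}\otimes_{\mathcal A}\mathbb K$.

We use the following known facts.

**(F1) PBW bases** ([L1, Theorem 6.7], [DK, §1], [LTV, §§2.2–2.3]). The $E^{(a)}$ and the $F^{(a)}$ are bases of Lusztig's $\mathbb Z[v^{\pm1}]$-forms of $\mathbf V^+$ and $\mathbf V^-$. The algebra $V_{\mathcal A}$ is stable under the $T_i^{\pm1}$ and has the basis $F^aK_\lambda E^b$. The $E^b$ are a basis of the $\mathcal A$-subalgebra generated by the $E_i$, and similarly for the $F^a$.

**(F2) Straightening** ([LS], [DK, §1.7]). For $k<l$, the element $[E_{\beta_k},E_{\beta_l}]_v$ is a combination of monomials $E^b$ supported on $\{k+1,\dots,l-1\}$. The same holds for $F$.

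Order the pairs $(a,b)$ lexicographically by $(\operatorname{ht}(|a|+|b|),a_1,\dots,a_M,b_1,\dots,b_M)$. This well-ordering defines an algebra filtration, the *De Concini–Kac filtration*. In the associated graded algebra the above $v$-commutators vanish, and every $E_\beta$ commutes with every $F_{\beta'}$.

**(F3) Quantum traces.** By [J, 8.29–8.30], the Drinfeld pairing satisfies $(F^a,E^{(b)})=(F^{(a)},E^b)=\delta_{ab}\epsilon_a^{-1}$. Up to sign and a power of $v$, the element $\epsilon_a$ equals $\prod_k(v^{d_{\beta_k}}-v^{-d_{\beta_k}})^{a_k}$, so $\epsilon_a\in\mathcal A^\times$. For a finite-dimensional type 1 module $L$, put
$$z_L=\sum_{\tau,\mu}\ \sum_{|a|=|b|=\mu}\epsilon_a\epsilon_b\,v^{(\mu-2\rho,\tau+\mu)}\operatorname{tr}\bigl(F^{(b)}E^{(a)}\mid L_\tau\bigr)\,F^aK_{-2\tau-\mu}E^b. \tag{1}$$
This element represents the quantum trace of $L$ under the Rosso form. It is central, and $\operatorname{ch}L\mapsto z_L$ is a ring homomorphism. See [J, Chapter 6] and [T1]; the formula is written out in [HW, §5.1]. Put $z_\lambda=z_{L(\lambda)}$.

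**(F4) Weyl modules** ([L2, Chapters 19 and 31]). A highest weight vector of $L(\lambda)$ generates a free lattice under Lusztig's form. Its specialization $\Delta(\lambda)$ over $\mathbb K$ has a simple $P$-graded quotient $D(\lambda)$. Its other composition factors are modules $D(\mu)$ with $\mu<\lambda$ dominant.

By (F1) and (F4), the traces in (1) lie in $\mathbb Z[v^{\pm1}]$. Hence $z_\lambda\in V_{\mathcal A}$, and we use the same symbol for its image in $V$.

## 3. The structure of $U$

Since $U$ is defined by Serre relations, we first check that these relations suffice at roots of unity under (H).

**Lemma 3.** The subalgebra $V^+\subset V$ generated by the $E_i$ is presented by the Serre relations.

*Proof.* Let $\mathcal F$ be the free $\mathcal A$-algebra on the $E_j$. Let $\mathcal S$ be its quotient by the elements $S_{jl}=(\operatorname{ad}_vE_j)^{1-c_{jl}}E_l$, $j\neq l$. Since $\mathcal S\otimes\mathbb Q(v)=\mathbf V^+$, it suffices to show that $\mathcal S$ is torsion-free.

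Fix $i$ and put $\delta=\operatorname{ad}_vE_i$. The elements $\delta^mE_j$ ($j\ne i$, $m\ge0$) freely generate a subalgebra $\mathcal F'$, and $\mathcal F=\bigoplus_m\mathcal F'E_i^m$ is an Ore extension of it.

Every $S_{jl}$ lies in $\mathcal F'$. This is clear for $l\ne i$. For $l=i$, note that
$$[E_j,E_j^mE_i]_v\in\bigl(1-v^{2d_j(m+c_{ji})}\bigr)E_j^{m+1}E_i+\mathcal F',$$
and that the coefficient vanishes for $m=-c_{ji}$.

Consequently $\mathcal S=\bigoplus_mRE_i^m$ with $R=\mathcal T/J$. Here $\mathcal T$ is the quotient of $\mathcal F'$ by the generators $\delta^mE_j$ with $m>-c_{ij}$, and $J$ is the ideal generated by all $\delta^mS_{jl}$ with $j\ne i$.

In the quantum group without Serre relations, $E_i$ and $F_i$ act adjointly by $\delta$ and by $x\mapsto(F_ix-xF_i)K_{\alpha_i}$. This makes $\mathcal T\otimes\mathbb Q(v)$ the tensor algebra of a sum of simple quantum $\mathfrak{sl}_2$-modules with lowest weight vectors $E_j$. Since the $[-c_{ij}]_i!$ are units, $\mathcal T$ is stable under all divided powers of $E_i$ and $F_i$.

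Each $S_{jl}$ commutes with $F_i$ [J, 4.19]. So for $j\ne i$ its image in $\mathcal T$ is zero or a lowest weight vector of weight $-c$, where
$$c=-(1-c_{jl})c_{ij}-c_{il}.$$
Inspection of the Dynkin diagrams of rank at most three gives $c\le2$, unless $\mathfrak g$ is not simply laced and $\alpha_i$ is short, in which case $c\le4$. Thus $c<N_i$ by (H), and $[c]_i!$ is a unit. The $\mathcal A$-span of the $\delta^mS_{jl}$ is therefore stable under divided powers, and hence so is $J$.

Lusztig's reflection operator on integrable modules and its inverse are integral combinations of products of divided powers [J, 8.2–8.6]. They thus induce isomorphisms of $\mathcal A$-modules $R_\mu\cong R_{s_i\mu}$.

Now use induction on the height of $\mu\ne0$, choosing $i$ with $(\mu,\alpha_i)>0$. We have
$$\mathcal S_\mu\cong R_{s_i\mu}\oplus\bigoplus_{m\ge1}R_{\mu-m\alpha_i}.$$
Each summand embeds in a component of $\mathcal S$ of smaller height, so $\mathcal S_\mu$ is torsion-free. ∎

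Put $Y_\beta=F_\beta K_\beta$ and $Y_i=F_iK_{\alpha_i}$. A word of degree $-\nu$ in the $Y_i$ equals the same word in the $F_i$, times $K_\nu$, times a power of $q$ depending only on $\nu$. So the $Y_i$ satisfy the Serre relations. Also
$$[E_i,Y_j]_q=\delta_{ij}\frac{K_{2\alpha_i}-1}{q^{d_i}-q^{-d_i}}.$$
Hence the subalgebra $V^{\rm ev}$ generated by the $E_i$, $Y_i$ and $K_{2\lambda}$ ($\lambda\in P$) has the basis $Y^aK_{2\lambda}E^b$.

Define a bicharacter $\sigma$ of $Q$ by $\sigma(\alpha_i,\alpha_j)=\mathbf q(\alpha_i,\alpha_j)q^{-(\alpha_i,\alpha_j)}$ for $i<j$, and $\sigma(\alpha_i,\alpha_j)=1$ otherwise. Let $A$ be $V^{\rm ev}$ with the product $x*x'=\sigma(|x|,|x'|)xx'$. Since $\sigma(\mu,\nu)/\sigma(\nu,\mu)=\mathbf q(\mu,\nu)q^{-(\mu,\nu)}$, we have
$$x*x'-\mathbf q(|x|,|x'|)\,x'*x=\sigma(|x|,|x'|)\,[x,x']_q. \tag{2}$$
Write $e_\beta,y_\beta$ for $E_\beta,Y_\beta$ viewed in $A$, and $e^b,y^a$ for their ordered monomials in $A$.

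Enlarge $\Gamma$ to
$$\widehat\Gamma=(\Gamma\times P)/\{(t_\mu^{-1},\mu):\mu\in Q\}.$$
Both $\Gamma$ and $P$ embed in $\widehat\Gamma$. Write $t_\lambda$ for the image of $\lambda\in P$, and extend the characters by $\chi_\mu(t_\lambda)=p^{-(\lambda,\mu)}$. Let $\widehat U$ be the algebra of §1.2 attached to $\widehat\Gamma$.

**Proposition 4.** The algebra $\widehat U$ contains both $U$ and $A$, with $K_{-2\lambda}=t_\lambda$. The monomials $y^age^b$ form a basis of $U$ as $g$ runs over $\Gamma$, and of $\widehat U$ as $g$ runs over $\widehat\Gamma$. The order in (F2) defines algebra filtrations on both. In the associated graded algebras,
$$[e_{\beta_k},e_{\beta_l}]_{\mathbf q}=[y_{\beta_k},y_{\beta_l}]_{\mathbf q}=0\quad(k<l),\qquad [e_\beta,y_{\beta'}]_{\mathbf q}=0\quad(\beta,\beta'\in\Phi^+). \tag{3}$$

*Proof.* Let $\widehat\Gamma$ act on $A$ by $g\cdot x=\chi_{|x|}(g)x$. The elements $K_{2\lambda}t_\lambda$ are central in $A\rtimes\widehat\Gamma$. Setting them equal to $1$ gives an algebra $B=\bigoplus_{g\in\widehat\Gamma/t_P}Ag$, with basis $y^age^b$, $g\in\widehat\Gamma$.

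The commutator relation of $U$ is equivalent to $[e_i,y_j]_{\mathbf q}=\delta_{ij}(t_i^{-1}-1)/(q^{d_i}-q^{-d_i})$. So (2) gives a homomorphism $U\to B$ whose image is spanned by the basis elements with $g\in\Gamma$.

The relations give $U=U^-\cdot\mathbb K\Gamma\cdot U^+$, where $U^-$ is generated by the $y_i$ and $U^+$ by the $e_i$. By Lemma 3 and (2), both $U^+$ and $U^-$ are quotients of the twist of $V^+$. Thus $\dim U^\pm_{\pm\mu}\le\dim V^+_\mu$, and $U\to B$ is injective. The same argument gives $\widehat U=B$. The statements about filtrations follow from (F2) and (2). ∎

The *leading term* of a nonzero element is the sum of its PBW terms with largest $(a,b)$. In $\operatorname{gr}U$, a product of monomials is a nonzero multiple of the monomial with the combined exponents.

## 4. The centre of $\operatorname{gr}U$

For $\lambda\in P$ and $b\in\mathbb Z^M$, put
$$m(\lambda)=(\lambda_{i_1},\dots,\lambda_{i_M}),\qquad \varphi_k(b)=d_{\beta_k}b_k+\sum_{l<k}b_l(\beta_l,\beta_k)\ \in\ d_{\beta_k}\mathbb Z .$$
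Telescoping gives $\sum_{l<k}\lambda_{i_l}\beta_l=\lambda-s_{i_1}\cdots s_{i_{k-1}}\lambda$. Therefore
$$\varphi_k(m(\lambda))=(\lambda,\beta_k),\qquad |m(\lambda)|=|m(\lambda^*)|=\lambda-w_0\lambda. \tag{4}$$
If $N_{\beta_l}$ divides $b_l$, then $p^{b_l(\beta_l,\nu)}=1$ for all $\nu\in P$. Induction on $k$ now gives
$$p^{\varphi_k(b)}=1\ \text{ for all }k\quad\Longleftrightarrow\quad b\equiv0. \tag{5}$$

**Proposition 5.** The centre of $\operatorname{gr}U$ is spanned by the monomials $y^age^b$ for which there is $\lambda\in P$ with
$$(g,\lambda)\in X,\qquad a\equiv m(\lambda^*),\qquad b\equiv m(\lambda),\qquad |b|-|a|\in Q_0. \tag{6}$$
For each such monomial, exactly one restricted $\lambda$ satisfies (6).

*Proof.* Each generator of $\operatorname{gr}U$ commutes with each monomial up to a scalar. Multiplication by a generator sends distinct monomials to nonzero multiples of distinct monomials. So the centre is spanned by monomials.

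Let $u=y^age^b$, $\gamma=|b|-|a|$ and $\beta=\beta_k$. By (3),
$$e^be_\beta=\prod_{l<k}\mathbf q(\beta_l,\beta)^{b_l}\prod_{l>k}\mathbf q(\beta,\beta_l)^{-b_l}\,e_\beta e^b=\mathbf q(\beta,|b|)^{-1}p^{\varphi_k(b)}\,e_\beta e^b,$$
and the same formula holds for $y$. Moreover,
$$y^ae_\beta=\mathbf q(\beta,|a|)\,e_\beta y^a,\qquad e^by_\beta=\mathbf q(\beta,|b|)\,p^{-(|b|,\beta)}\,y_\beta e^b.$$
Hence
$$ue_\beta=\chi_\beta(g)\,\mathbf q(\beta,\gamma)^{-1}p^{\varphi_k(b)}\,e_\beta u,\qquad uy_\beta=\chi_\beta(g)^{-1}\mathbf q(\beta,\gamma)\,p^{\varphi_k(a)-(|b|,\beta)}\,y_\beta u.$$

The monomial $u$ commutes with $\Gamma$ exactly when $\gamma\in Q_0$. In that case $\mathbf q(\beta,\gamma)=\chi_\gamma(\omega_\beta)=1$. So $u$ is central if and only if $\gamma\in Q_0$ and, for all $k$,
$$p^{\varphi_k(b)}=\chi_{\beta_k}(g)^{-1}, \tag{7}$$
$$p^{\varphi_k(a)}=\chi_{\beta_k}(g)\,p^{(|b|,\beta_k)}. \tag{8}$$

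Taking $\beta_k=\alpha_i$ in (7) shows that $\chi_i(g)$ is a power of $p^{d_i}$. So $(g,\lambda)\in X$ for some $\lambda\in P$. For such $\lambda$, (4) and (5) show that (7) is equivalent to $b\equiv m(\lambda)$. When this holds, the right side of (8) equals
$$p^{(-\lambda+|m(\lambda)|,\,\beta_k)}=p^{(\lambda^*,\beta_k)}.$$
So (8) is then equivalent to $a\equiv m(\lambda^*)$.

Finally, the weights satisfying (6) form one coset of $P^*$. If $N<\infty$, then $P^*=\bigoplus N_i\mathbb Z\varpi_i$, so this coset contains a unique restricted weight. If $N=\infty$, then $P^*=0$ and $m(\lambda)=b\ge0$. This forces $\lambda$ to be dominant, because every $i$ occurs in the reduced word. ∎

## 5. Central elements

**Lemma 6.** $Z_{\rm Fr}$ is a central subalgebra of $U$.

*Proof.* We may assume $N<\infty$. Call a homogeneous $u\in V^{\rm ev}$ *$q$-central* if $[u,x]_q=0$ for all homogeneous $x\in V^{\rm ev}$. It suffices to test this on generators. Products of $q$-central elements are $q$-central.

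We first show that $E_i^{N_i}$ is $q$-central. It commutes with every $K_{2\lambda}$. It commutes with every $F_j$, because $[N_i]_i=0$ in $\mathbb K$, and so $[E_i^{N_i},Y_j]_q=0$. Also $[E_i^{N_i},E_i]_q=0$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $E_i$. For $j\ne i$ we have $N_i\ge1-c_{ij}$, so
$$0=(\operatorname{ad}_qE_i)^{N_i}E_j=\prod_{m=0}^{N_i-1}\bigl(\mathsf L-q^{(\alpha_i,\alpha_j)}p^{d_im}\mathsf R\bigr)E_j=[E_i^{N_i},E_j]_q .$$

The defining formulas for $T_i^{\pm1}$ show that these automorphisms preserve $V^{\rm ev}$. They act on degrees by the isometry $s_i$, so they preserve $q$-centrality. Since
$$E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k},\qquad Y_{\beta_k}=-T_{i_1}\cdots T_{i_k}E_{i_k},$$
all $E_\beta^{N_\beta}$ and $Y_\beta^{N_\beta}$ are $q$-central. In particular, they commute with one another up to scalars, so $Z_{\rm Fr}$ is a subalgebra.

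Let $u=y^ae^b$ with $a\equiv b\equiv0$, and put $\gamma=|b|-|a|$. By (2), $ux=\mathbf q(\gamma,|x|)xu$ for homogeneous $x\in A$. If $\gamma\in Q_0$, then $u$ commutes with $\Gamma$, and $\mathbf q(\gamma,\nu)=\chi_\gamma(\omega'_\nu)^{-1}=1$ for all $\nu\in Q$. So $u$ is central in $U$. The elements of $C$ are clearly central. ∎

Since $F^aK_{-2\tau-|a|}$ is a multiple of $Y^aK_{-2(\tau+|a|)}$, formula (1) shows that $z_\lambda\in A$. More precisely, $z_\lambda$ is a combination of monomials $y^at_\nu e^b$ with $|a|=|b|$ and $\nu\in\lambda+Q$. It has degree zero and is central in $V$, so it is central in $\widehat U$.

For $(g,\lambda)\in X$ with $\lambda$ dominant, define
$$\zeta(\operatorname{ch}_{g,\lambda})=gt_\lambda^{-1}z_\lambda. \tag{9}$$
This element lies in $U$ by the preceding description of $z_\lambda$. It is central because $gt_\lambda^{-1}$ belongs to the common kernel $\widehat C\subset\widehat\Gamma$ of the $\chi_\mu$.

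The map $(g,\lambda)\mapsto(gt_\lambda^{-1},\lambda)$ embeds $\mathbb K[X]^W$ in $\mathbb K\widehat C\otimes\mathbb K[P]^W$ and sends $\operatorname{ch}_{g,\lambda}$ to $gt_\lambda^{-1}\otimes\operatorname{ch}L(\lambda)$. By (F3), $\zeta$ is therefore an algebra homomorphism. The terms with $\mu=0$ in (1) give the formula for $\pi\zeta$ in Theorem 1(a).

The next lemma shows that the leading term of $z_\lambda$ survives every specialization satisfying (H).

**Lemma 7.** For $\lambda\in P^+$, the leading term of $z_\lambda\in\widehat U$ is a nonzero multiple of $y^{m(\lambda^*)}t_\lambda e^{m(\lambda)}$.

*Proof.* A term of (1) can be nonzero only if $\tau$ and $\tau+\mu$ are weights of $L(\lambda)$. So $\mu\le\lambda-w_0\lambda$, with equality only if $\tau=w_0\lambda$.

Let $v_+$ be a highest weight vector. By $\mathfrak{sl}_2$-theory along a reduced word for $w_0$, some product of divided powers of the $F_i$ sends $v_+$ to a lowest weight vector $v_-$, and the reverse product of divided powers of the $E_i$ sends $v_-$ back to $v_+$. Expand both products in the bases of (F1). This writes $1$ as a $\mathbb Z[v^{\pm1}]$-linear combination of the traces
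$$\operatorname{tr}\bigl(F^{(b)}E^{(a)}\mid L(\lambda)_{w_0\lambda}\bigr),\qquad |a|=|b|=\lambda-w_0\lambda .$$
These traces therefore do not all vanish in $\mathbb K$. Hence the leading term of $z_\lambda$ is a nonzero multiple of some $y^at_\lambda e^b$ with $|a|=|b|=\lambda-w_0\lambda$.

This monomial is central in $\operatorname{gr}\widehat U$. Proposition 5, applied to $\widehat U$ and $g=t_\lambda$, gives $a\equiv m(\lambda^*)$ and $b\equiv m(\lambda)$.

If $\lambda$ is restricted, so is $\lambda^*$. The congruences then imply $a\ge m(\lambda^*)$ and $b\ge m(\lambda)$ coordinatewise. By (4), both inequalities are equalities.

This covers the fundamental weights. For general $\lambda$, the difference $z_\lambda-\prod_iz_{\varpi_i}^{\lambda_i}$ is a combination of elements $z_\nu$ with $\nu<\lambda$. Their terms have smaller height, so the result follows by multiplying leading terms. ∎

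**Lemma 8.** $\zeta(\mathbb K[X^*]^W)\subset Z_{\rm Fr}$.

*Proof.* We may assume $N<\infty$. Let $\lambda\in P^*$ be dominant. We first show that all weights of $D(\lambda)$ lie in $P^*$ (compare [L2, Chapter 35]).

Let $v_+$ be its highest weight vector. Since $[\lambda_j]_j=0$ in $\mathbb K$, the vector $F_jv_+$ is killed by all $E_i^{(m)}$ with $m>0$, and so it is zero. Let $I$ be the left ideal generated by the $F_j$ in the specialized Lusztig form of $\mathbf V^-$.

We claim that $F_jF_i^{(m)}\in I$ for all $i,j,m$. This is clear if $i=j$, if $m=0$, or if $N_i\nmid m$. Otherwise $m>-c_{ij}$. The higher Serre relation [L2, 7.1.5] then expresses $F_jF_i^{(m)}$ through the $F_i^{(m-l)}F_jF_i^{(l)}$ with $l<m$, and induction on $m$ proves the claim.

So $I$ is a two-sided ideal, and it annihilates $D(\lambda)$. Thus $F_i^{(m)}$ acts as zero unless $N_i\mid m$. All weights therefore lie in $\lambda+\sum N_i\mathbb Z\alpha_i\subset P^*$.

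No root lies in $P^*$, because $N_\beta\ge3$. So every $E_\beta$ and $F_\beta$ acts as zero on $D(\lambda)$. Consequently $E^{(a)}$ and $F^{(a)}$ act as zero unless $a\equiv0$.

Formula (1), with $v=q$, makes sense for $\Delta(\nu)$ and $D(\nu)$. It is additive on exact sequences and gives $z_\nu$ for $\Delta(\nu)$. By (F4), the class of $D(\lambda)$ is an integral combination of the classes of the $\Delta(\nu)$ with $\nu\le\lambda$. Hence, for $g\in C$,
$$\zeta\Bigl(\sum_\tau\dim D(\lambda)_\tau\,[gt_{\tau-\lambda},\tau]\Bigr)=gt_\lambda^{-1}z_{D(\lambda)}.$$
By unitriangularity, the arguments of $\zeta$ on the left form a basis of $\mathbb K[X^*]^W$. The right side is a combination of monomials $y^a(gt_{\tau-\lambda})e^b$ with $a\equiv b\equiv0$, $|a|=|b|$ and $\tau-\lambda\in Q\cap P^*$. These lie in $Z_{\rm Fr}$. ∎

## 6. Proof of Theorem 1

**(a)** By Lemma 7, $\zeta(\operatorname{ch}_{g,\lambda})$ has leading monomial $y^{m(\lambda^*)}ge^{m(\lambda)}$. These monomials are distinct, so $\zeta$ is injective. The other assertions were proved in §5.

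**(b) and (d)** The elements listed in (b) are central. Their leading terms are nonzero multiples of
$$y^{a+m(\lambda^*)}\,g\,e^{b+m(\lambda)}. \tag{10}$$
Conversely, let $y^{a'}ge^{b'}$ be central in $\operatorname{gr}U$, and take the unique restricted $\lambda$ given by Proposition 5. Then $a=a'-m(\lambda^*)$ and $b=b'-m(\lambda)$ are nonnegative and congruent to zero. By (4), $|b|-|a|=|b'|-|a'|\in Q_0$. So (10) runs exactly once through the monomial basis of $Z(\operatorname{gr}U)$.

This proves linear independence. The leading term of any $z\in Z(U)$ is central in $\operatorname{gr}U$, so it can be cancelled by a linear combination of the listed elements. Induction on the well-ordered set of pairs $(a,b)$ shows that they span $Z(U)$. Both (b) and (d) follow.

**(c)** For each restricted $\lambda$ in the image of $X\to P$, choose a lift $x_\lambda\in X$, with $x_0=(1,0)$. Two lifts differ by an element of $C$. So (b) says that $Z(U)$ is a free $Z_{\rm Fr}$-module with basis $\zeta(\operatorname{ch}_{x_\lambda})$.

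Every $x\in X$ with dominant weight is a product $x^*x_\lambda$, where $x^*\in X^*$ has dominant weight. The orbit sum of $x^*$ times $\operatorname{ch}_{x_\lambda}$ equals the orbit sum of $x$ plus a combination of orbit sums of lower dominant weight. By induction, the $\operatorname{ch}_{x_\lambda}$ span $\mathbb K[X]^W$ over $\mathbb K[X^*]^W$.

They are independent over $\mathbb K[X^*]^W$, by Lemma 8, the injectivity of $\zeta$ and the freeness just proved. The multiplication map in (c) thus sends a $Z_{\rm Fr}$-basis to a $Z_{\rm Fr}$-basis. Comparing coefficients in this basis gives the stated intersection. ∎

## 7. Proof of Theorem 2

Let $\mathcal L$ be the subgroup of $\mathbb Z^M\times\Gamma\times\mathbb Z^M$ consisting of the triples $(a,g,b)$ that satisfy (6) for some $\lambda$. Put
$$\Sigma=\mathcal L\cap(\mathbb N^M\times\Gamma\times\mathbb N^M).$$
By Gordan's lemma, $\Sigma$ is a finitely generated normal monoid. It generates $\mathcal L$, since it contains $(m(2\rho),t_{2\rho},m(2\rho))$, whose $a$- and $b$-coordinates are all positive.

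The algebra $\operatorname{gr}U$ embeds in a quantum torus, so $U$ is a domain. Choosing monomials in this torus for a basis of $\mathcal L$ identifies $Z(\operatorname{gr}U)$ with $\mathbb K[\Sigma]$. This ring is a normal Cohen–Macaulay domain by Hochster's theorem [Ho].

Choose finitely many central elements whose leading terms generate $Z(\operatorname{gr}U)$. Only finitely many pairs $(a,b)$ occur in these elements and in the commutation relations between root vectors. Choose a linear form with positive integer coefficients that strictly preserves the order on these pairs. It defines an $\mathbb N$-filtration of $U$ with the same associated graded algebra, and again $\operatorname{gr}Z(U)=\mathbb K[\Sigma]$.

The Rees algebra $\mathcal R$ of $Z(U)$ is a finitely generated $\mathbb N$-graded domain, with
$$\mathcal R/\hbar\mathcal R=\mathbb K[\Sigma],\qquad \mathcal R[\hbar^{-1}]=Z(U)[\hbar^{\pm1}].$$
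Normality and the Cohen–Macaulay property lift from the quotient by a homogeneous nonzerodivisor of positive degree. So $Z(U)$ is finitely generated, normal and Cohen–Macaulay, of dimension $\operatorname{rk}\mathcal L$.

If $N=\infty$, then $\mathcal L\cong X$. The projection $X\to P$ has kernel $C$, and its image contains $Q$. So $\operatorname{rk}\mathcal L=\operatorname{rk}C+n$.

If $N<\infty$, then
$$\mathcal L_0=\{(a,g,b):a\equiv b\equiv0,\ g\in C,\ |b|-|a|\in Q_0\}$$
has finite index in $\mathcal L$. Its rank is $\operatorname{rk}C+2M-(n-\operatorname{rk}Q_0)$, as claimed.

Now suppose that all $\chi_i$ have finite order. Then $N<\infty$, and a power of each generator of $\operatorname{gr}U$ is central. So $\operatorname{gr}U$, and hence $U$, is finite over its centre. The Rees module of $U$ is finite and torsion-free over $\mathcal R$, so it becomes free over the discrete valuation ring $\mathcal R_{(\hbar)}$. Thus the rank of $U$ over $Z(U)$ equals the rank of $\operatorname{gr}U$ over $\mathbb K[\Sigma]$, which is the index of $\mathcal L$.

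Put $Q^*=\bigoplus N_i\mathbb Z\alpha_i$. This lattice equals $\{\mu\in Q:p^{(\mu,\lambda)}=1\ \forall\lambda\in P\}$, so it contains every $N_\beta\beta$. The index of $\mathcal L_0$ in $\mathbb Z^M\times\Gamma\times\mathbb Z^M$ is therefore
$$\Bigl(\prod_\beta N_\beta\Bigr)^2\,[\Gamma:C]\,[Q^*+Q_0:Q_0].$$
The characters give a perfect pairing between $\Gamma/C$ and $Q/Q_0$, so $[\Gamma:C]=[Q:Q_0]$. An element $g$ occurs in $X$ exactly when $\chi_i(g)^{N_i}=1$ for all $i$. Hence $(a,g,b)\mapsto gC$ identifies $\mathcal L/\mathcal L_0$ with the annihilator of $Q^*$ in $\Gamma/C$, which has order $[Q:Q^*+Q_0]$.

Dividing, we find that $\mathcal L$ has index
$$\Bigl(\prod_\beta N_\beta\Bigr)^2[Q^*+Q_0:Q_0]^2.$$
The PI degree is the square root of this number, and $(Q^*+Q_0)/Q_0\cong\langle\chi_1^{N_1},\dots,\chi_n^{N_n}\rangle$. ∎

## 8. Two-parameter quantum groups

Let $r,s\in\mathbb K^\times$, with $p=r/s$ satisfying (H). Let $\langle\,,\rangle$ be the Euler form of [HW], so that $\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu)$. Take $\Gamma$ free abelian on the $\omega_i,\omega_i'$, and
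$$\mathbf q(\mu,\nu)=r^{\langle\nu,\mu\rangle}s^{-\langle\mu,\nu\rangle}.$$
After rescaling the $f_i$, our algebra $U$ is $U_{r,s}(\mathfrak g)$. Indeed, the adjoint actions in the Serre relations of [HW] satisfy $\operatorname{ad}_le_i=\operatorname{ad}_{\mathbf q}e_i$ and
$$(\operatorname{ad}_rf_i)(x)\,{\omega'}_{\nu+\alpha_i}^{-1}=-[y_i,\,x\,{\omega'}_\nu^{-1}]_{\mathbf q}\qquad(|x|=-\nu).$$

Put $\Omega(\mu,\nu)=\langle\mu,\nu\rangle-\langle\nu,\mu\rangle$, and let $\varepsilon\in\{0,1\}$ be the parity of $n$. By [HW, §2.2 and §6], the radical of $\Omega$ in $Q$ has rank $\varepsilon$, and for odd $n$ its generator $\theta$ satisfies $\theta/2\in P\setminus Q$. In that case put
$$z_*=\omega_\theta\omega'_\theta,\qquad z_*^{1/2}=\omega_\theta t_{\theta/2}\in\widehat\Gamma .$$

**Corollary 9.**

(a) The Krull dimension of $Z(U_{r,s}(\mathfrak g))$ is as follows.

| Parameters | Dimension |
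|---|---|
| $r,s$ multiplicatively independent | $n+\varepsilon$ |
| $r,s$ dependent, $r/s$ not a root of unity | $2n$ |
| $r/s$ a root of unity, $r$ not a root of unity | $2M+2\varepsilon$ |
| $r,s$ roots of unity | $2M+2n$ |

(b) Suppose that $r,s$ are multiplicatively independent and $n$ is odd. Then the centre has the basis
$$z_*^{j/2}z_\lambda\qquad(j\in\mathbb Z,\ \lambda\in P^+,\ \lambda+j\theta/2\in Q).$$
The subalgebra found in [HW] is spanned by the elements with $j$ even, so it is always proper.

(c) Suppose that $r,s$ are roots of unity. Then the PI degree is $\prod_\beta N_\beta$ times the order of the subgroup of $(\mathbb K^\times)^n$ generated by the rows of the matrix $(r^{N_i\Omega(\alpha_i,\alpha_j)})_{i,j}$. In types $A$ and $E$ it equals
$$N^M\cdot\operatorname{ord}(r^N)^{\,n-\varepsilon}.$$

*Proof.* Every $g\in\Gamma$ is uniquely $\omega_\kappa t_\eta$ with $\kappa,\eta\in Q$, and
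$$\chi_\nu(\omega_\kappa t_\eta)=r^{\Omega(\nu,\kappa)}\,p^{\langle\kappa,\nu\rangle-(\eta,\nu)}. \tag{11}$$
If $\kappa$ is in the radical of $\Omega$, then $\langle\kappa,\nu\rangle=(\kappa,\nu)/2$. So for independent $r,s$, we have $(g,\lambda)\in X$ exactly when $\kappa$ is in the radical and $\eta=\lambda+\kappa/2$. Writing $\kappa=j\theta$ gives $gt_\lambda^{-1}=z_*^{j/2}$, and (b) follows from Theorem 1. This also shows that $\operatorname{rk}C=\varepsilon$ in the first row of the table.

In the second row, $(\chi_1,\dots,\chi_n)$ maps $\Gamma$ to a group of rank $n$ and is injective on $t_Q$. So $\operatorname{rk}C=n$. By (11), the pair $(\operatorname{rk}C,\operatorname{rk}Q_0)$ is $(n+\varepsilon,\varepsilon)$ in the third row and $(2n,n)$ in the fourth. Theorem 2 now gives (a).

For (c), note that $\langle\alpha_j,\alpha_i\rangle\in d_i\mathbb Z$. So (11) gives $\chi_i^{N_i}(t_\eta)=1$ and $\chi_i^{N_i}(\omega_j)=r^{N_i\Omega(\alpha_i,\alpha_j)}$, and Theorem 2 applies. In types $A$ and $E$, the matrix of $\Omega$ has rank $n-\varepsilon$ and a principal minor of that size equal to $1$ [HW, §2.2]. Its nonzero invariant factors are therefore all $1$, which gives the last formula. ∎

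For the weight-lattice form, $(\omega'_\lambda\omega_\lambda^{-1},\lambda)\in X$ for every $\lambda\in P$, so $X\cong C\times P$. Hence, whenever $r/s$ is not a root of unity, $Z(\breve U_{r,s}(\mathfrak g))$ is the polynomial ring over $\mathbb KC$ in the $n$ fundamental quantum traces. For independent $r,s$, formula (11) gives $C=\{\omega_\kappa\omega'_\kappa:\kappa\in P,\ \Omega(Q,\kappa)=0\}$. This recovers the theorem of Hu and Wang in even rank and that of Xia in odd rank.
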